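# Topological stability implies hyperbolicity in nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the action of the fundamental group of a closed nonpositively curved manifold on the sphere at infinity is topologically stable if and only if the group is word-hyperbolic. In every other case there are arbitrarily small perturbations that admit no semiconjugacy onto the action. This answers a question of Connell, Islam, Nguyen and Spatzier. The same method shows that the action of a mapping class group on Thurston's sphere is not stable. In the positive direction, we prove the conjecture of Kapovich, Kim and Lee that groups acting geometrically on CAT(0) cube complexes act meandering-hyperbolically on their Roller boundaries.

## 1. Introduction

Sullivan's paper [Sul] connects stability and hyperbolicity of group actions in both directions. An expanding action whose coding rays fellow-travel is structurally stable. Conversely, a stable Kleinian group which is finitely generated, non-elementary, torsion-free and non-rigid is convex-cocompact.

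The first implication has since been extended considerably. Kapovich, Kim and Lee [KKL] replaced fellow-traveling by *meandering hyperbolicity*, and deduced Lipschitz structural stability for uniform lattices acting on flag manifolds. For perturbations that are only $C^0$-small, conjugacy must be replaced by semiconjugacy. Given actions $\rho,\rho_0$ of a group $\Gamma$ on a compact metric space $S$, a *semiconjugacy* from $\rho$ to $\rho_0$ is a continuous surjection $k:S\to S$ with $k\circ\rho(\gamma)=\rho_0(\gamma)\circ k$ for all $\gamma$. The action $\rho_0$ is *locally semi-rigid* if every action sufficiently $C^0$-close to it admits a semiconjugacy to it. It is *topologically stable* if, in addition, $k$ can be chosen to tend to the identity as $\rho\to\rho_0$.

**Theorem** (Mann–Manning [MM]). *The action of a word-hyperbolic group on its Gromov boundary is topologically stable whenever this boundary is a sphere.*

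Bowden and Mann [BM] had treated closed negatively curved manifolds, and Mann, Manning and Weisman [MMW] later removed the assumption on the boundary. There are analogous results for uniform lattices acting on flag manifolds [CINS], for Euclidean buildings [NW], and for meandering-hyperbolic actions [Kim].

Connell, Islam, Nguyen and Spatzier asked which closed *nonpositively* curved manifolds have a locally semi-rigid action on the sphere at infinity [CINS, §1]. They showed that locally symmetric spaces of higher rank do not. They expected a positive answer for manifolds with isolated flats and a negative one for graph manifolds, and they left open what the general criterion should be. Our main result is that the criterion is hyperbolicity, as in Sullivan's converse.

**1.1. Theorem.** *Let $M$ be a closed connected Riemannian manifold of nonpositive sectional curvature and dimension at least two. Let $X$ be its universal cover and $\Gamma=\pi_1(M)$. The following are equivalent.*

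1. *$\Gamma$ is word-hyperbolic.*
2. *The action of $\Gamma$ on $\partial_\infty X$ is topologically stable.*
3. *The action of $\Gamma$ on $\partial_\infty X$ is locally semi-rigid.*

This confirms the expectation for graph manifolds and refutes the one for isolated flats. We do not assume that the metric is analytic, or that a flat in $X$ forces a subgroup $\mathbb Z^2<\Gamma$. Besides [CINS], the closest earlier work is that of Croke and Kleiner [CK]. They showed that the equivariant homeomorphism type of the boundary of a graph manifold depends on the metric. Our perturbations do not require any deformation of the metric.

The proof rests on a general criterion for instability, which also applies to Thurston's boundary of Teichmüller space.

**1.2. Theorem.** *Let $F$ be an orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$. The action of $\mathrm{Mod}(F)$ on $\mathcal{PML}(F)$ is not locally semi-rigid. In fact, it is a $C^0$-limit of actions from which there is no continuous equivariant map to it.*

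In both theorems the instability comes from arcs in the boundary that the group never stretches by much. Flag manifolds contain no such arcs. Kapovich, Kim and Lee conjectured in the introduction of [KKL] that Roller boundaries behave like flag manifolds. We prove their conjecture.

**1.3. Theorem.** *Let $\Gamma$ act properly and cocompactly by automorphisms on an unbounded CAT(0) cube complex $Y$. There is a compatible metric on the Roller compactification for which the action is uniformly meandering-hyperbolic at the Roller boundary $\partial_RY$.*

We now describe the mechanism behind Theorems 1.1 and 1.2. Suppose that the translates of an arc $\alpha\subset S$ form an equicontinuous family. We squeeze $\alpha$ almost to a point, and squeeze each translate $\gamma\alpha$ by an amount that decreases slowly with the word length of $\gamma$. The resulting homeomorphism almost commutes with the generators, yet brings two distant points together. A Baire argument then produces limits of conjugates of the action that do not map to it. This combines Bing's idea of shrinking [Bing] with approximation by conjugation, due to Anosov and Katok [AK] and to Fathi and Herman [FH].

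The squeezes can be performed simultaneously if the translates of the arc do not cross. The geometric part of the proof finds such arcs. All our perturbations are small in the $C^0$ topology only, and we make no claim of instability under Lipschitz-small perturbations.

## 2. Notation and preliminaries

### 2.1. Topological dynamics

Throughout, $\Gamma$ is a group with a finite symmetric generating set $\Sigma$ and word length $|\cdot|$. For a compact metric space $(S,d)$, the space $\mathrm{Hom}(\Gamma,\mathrm{Homeo}(S))$ carries the topology of uniform convergence on generators and is completely metrizable. The action under study is denoted $\rho_0$, and we abbreviate $\rho_0(\gamma)x$ to $\gamma x$.

An action is *minimal* if all orbits are dense. It is *proximal* if every orbit closure in $S\times S$ meets the diagonal. If it is both, then every non-empty closed invariant subset of $S\times S$ contains the diagonal.

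An element has *north–south dynamics* if it has an attracting fixed point whose basin is the complement of one repelling point. A minimal action on an infinite space with such an element is proximal. Indeed, given two points, some conjugate of the element has a repelling point different from both.

### 2.2. Fixed points at infinity

In the rest of this section $M,X,\Gamma$ are as in Theorem 1.1. In particular, $\Gamma$ is torsion-free. Fix $o\in X$ and metrize $\partial_\infty X$ by the angle $\angle_o$. The Tits metric $d_T$ is complete, CAT(1) and $\Gamma$-invariant, and $\angle_o\le d_T$. The group $\Gamma$ is word-hyperbolic unless $X$ contains a flat plane [BH, III.H.1.5].

For $H<\Gamma$, let $Z(H)$ be its centralizer in $\Gamma$. Let $\Lambda(H)$ and $\mathrm{Fix}(H)$ be its limit set and fixed set in $\partial_\infty X$. The next lemma is known; compare [Rua].

**2.1. Lemma.** *If $H$ is finitely generated, then so is $Z(H)$, and $\mathrm{Fix}(H)=\Lambda(Z(H))$.*

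*Proof.* Let $h_1,\dots,h_r$ generate $H$. For large $D$, the set
$$P=\{x: d(x,h_ix)\le D\text{ for all }i\}$$
is non-empty, closed, convex and $Z(H)$-invariant. By convexity of displacement functions, $\partial_\infty P=\mathrm{Fix}(H)$.

If $\gamma o$ lies within $\operatorname{diam}M$ of $P$, the tuple $(\gamma^{-1}h_i\gamma)_i$ belongs to a fixed finite set. This tuple determines the coset $Z(H)\gamma$. Hence $Z(H)$ acts cocompactly on $P$, which gives both assertions. ∎

Let $A<\Gamma$ be free abelian of rank $k$. By the flat torus theorem [BH, II.7.1], its set of minimal displacement splits as $\mathrm{Min}(A)=\mathbb R^k\times C$. The group $A$ acts trivially on $C$ and as a lattice on $\mathbb R^k$. Its centralizer preserves the splitting and acts on $\mathbb R^k$ by translations. The quotient $Z(A)/A$ acts properly on $C$, and cocompactly by the proof of Lemma 2.1. Thus, writing $*$ for the spherical join,
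$$\Lambda(A)=\partial_\infty\mathbb R^k,\qquad \mathrm{Fix}(A)=\Lambda(A)*\partial_\infty C. \tag{2.2}$$
We call the limit sets of subgroups of $A$ the *rational subspheres* of $\Lambda(A)$.

An infinite group acting geometrically on a proper CAT(0) space contains an element of infinite order [Swe, Theorem 11]. Consequently, if $B<\Gamma$ is free abelian of the largest possible rank, then
$$[Z(B):B]<\infty,\qquad \mathrm{Fix}(B)=\Lambda(B). \tag{2.3}$$

### 2.3. Rank

A group of isometries satisfies the *duality condition* if, for each geodesic $c$, it contains a sequence $\gamma_n$ with $\gamma_n^{\pm1}o\to c(\pm\infty)$. Let
$$X=\mathbb R^d\times X_1\times\dots\times X_l$$
be the de Rham decomposition. The duality condition holds for every finite index subgroup of $\Gamma$. If the subgroup preserves the factors, it also holds for its projections to them. We use the following results.

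- **(R1)** Each $X_i$ either has rank one or is a symmetric space of noncompact type and higher rank. This is rank rigidity; see [Bal, Chapter IV] and [BS].
- **(R2)** A group satisfying the duality condition on a rank one Hadamard manifold of dimension at least two acts minimally on the boundary and contains an element with north–south dynamics [Bal, §III.3].
- **(R3)** The group $\Gamma$ has a normal subgroup acting trivially on each $X_i$ and as a lattice of translations on $\mathbb R^d$ [Ebe]. In particular, $\Gamma$ acts on $\partial_\infty\mathbb R^d$ through a finite group.

On a symmetric space of noncompact type, the duality condition implies minimality on all flag manifolds. To see this, take chambers $\zeta,\xi$ at infinity and a chamber $\eta$ opposite to both. Duality for a regular geodesic from $\eta$ to $\xi$ gives a sequence with $\gamma_n\zeta\to\xi$.

## 3. Equicontinuous arcs and instability

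### 3.1. The pinching condition

**3.1. Definition.** An action on $(S,d)$ is *pinchable* if there is $\delta>0$ with the following property. For every $\epsilon>0$ there are $h\in\mathrm{Homeo}(S)$ and $x,y\in S$ such that
$$d(x,y)>\delta,\qquad d(hx,hy)<\epsilon,$$
and $d(h(sp),s\,h(p))<\epsilon$ for all $s\in\Sigma$ and $p\in S$.

The last condition says that $h\rho_0h^{-1}$ is $\epsilon$-close to $\rho_0$ on the generators.

**3.2. Proposition.** *Let $\rho_0$ be minimal, proximal and pinchable, and let $\mathcal C$ be the closure of its conjugacy class. For a comeagre set of $\rho\in\mathcal C$ there is no continuous equivariant map from $\rho$ to $\rho_0$. In particular, $\rho_0$ is not locally semi-rigid.*

*Proof.* Let $\mathcal C_j$ consist of those $\rho\in\mathcal C$ that admit a continuous equivariant map $k$ to $\rho_0$ satisfying
$$d(u,v)<1/j\ \Longrightarrow\ d(ku,kv)\le\delta.$$
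By uniform continuity and Baire's theorem, it suffices to show that each $\mathcal C_j$ is nowhere dense in $\mathcal C$.

Suppose that $\mathcal C_j$ is dense in a non-empty open set $U\subset\mathcal C$. Choose $g_0$ with $g_0\rho_0g_0^{-1}\in U$. Apply Definition 3.1 with $\epsilon$ small and put $g=g_0h$. Then
$$\rho':=g\rho_0g^{-1}\in U,\qquad d(gx,gy)<1/j,\qquad d(x,y)>\delta.$$

Take $\rho_i\in\mathcal C_j$ converging to $\rho'$, with corresponding maps $k_i$. After passing to a subsequence, the graphs of the $k_i$ converge in the Hausdorff metric to a non-empty closed set $Q\subset S\times S$. This set is invariant under $\rho'\times\rho_0$. Therefore $(g^{-1}\times\mathrm{id})Q$ is invariant under $\rho_0\times\rho_0$, and so it contains the diagonal.

In particular, $(gx,x)$ and $(gy,y)$ belong to $Q$. So there are $u_i\to gx$ and $v_i\to gy$ with $k_iu_i\to x$ and $k_iv_i\to y$. Eventually $d(u_i,v_i)<1/j$. It follows that $d(x,y)\le\delta$, a contradiction. ∎

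### 3.2. Equicontinuity enables pinching

Let $S$ now be a closed manifold of dimension $n\ge2$. Write $I=[-3,3]$, and let $B(r)$ be the closed ball of radius $r$ about the origin in $\mathbb R^{n-1}$.

**3.3. Definition.** An arc $\beta:I\to S$ is *tame* if there is an embedding $\iota:I\times B(1)\to S$ with $\iota(t,0)=\beta(t)$. Given $\Phi\subset\Gamma$, the arc is *$\Phi$-simple* if each $\gamma\in\Phi$ either fixes it pointwise or moves it off itself.

A path $\alpha:I\to S$ is *equicontinuous* if the family $\{\gamma\circ\alpha\}_{\gamma\in\Gamma}$ is equicontinuous.

**3.4. Proposition.** *Let $\alpha$ be an equicontinuous path with $\alpha(-1)\ne\alpha(1)$. Suppose that, for each finite $\Phi\subset\Gamma$, the path $\alpha$ is a uniform limit of tame $\Phi$-simple arcs. Then the action is pinchable.*

*Proof.* Given $\epsilon>0$, choose an integer $R\ge3$ such that
$$|t-t'|\le5/R\ \Longrightarrow\ d(\gamma\alpha(t),\gamma\alpha(t'))<\epsilon\quad\text{for all }\gamma\in\Gamma. \tag{3.5}$$
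Choose a tame arc $\beta$ which is simple for the ball of radius $2R$ in $\Gamma$, and a tube $\iota$ around it. Taking $\beta$ close to $\alpha$ and the tube thin, we arrange that
$$d(\gamma\beta(t),\gamma\alpha(t))<\epsilon,\qquad d(\gamma\iota(t,z),\gamma\beta(t))<\epsilon \tag{3.6}$$
for all $t,z$ and all $|\gamma|\le R+1$.

*The tubes.* Let $\mathcal T$ be the set of parametrized arcs $\gamma\beta$ with $|\gamma|\le R$. Distinct members of $\mathcal T$ are disjoint. For $b\in\mathcal T$ choose a shortest $\gamma_b$ with $\gamma_b\beta=b$, and put
$$\iota_b=\gamma_b\circ\iota,\qquad w(b)=\max\Big\{0,\;1-\frac{|\gamma_b|+1}{R}\Big\}.$$
After thinning $\iota$ again, the tubes $\iota_b$ have disjoint images.

Suppose $s\in\Sigma$ and both $b$ and $sb$ lie in $\mathcal T$. Then $|w(b)-w(sb)|\le1/R$. The *transition map* $\iota_{sb}^{-1}\circ s\circ\iota_b$ is defined near $(-3,3)\times\{0\}$ and is the identity on that set. There are finitely many transition maps, and the family is closed under inversion.

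*The cutoff.* We have no control on the transition maps transverse to the arc, so we use a cutoff function adapted to them. Put $J=[-\tfrac52,\tfrac52]$. By continuity there are radii $1=r_0>r_1>\dots>r_{R+2}>0$ such that every transition map

- is defined on $J\times B(r_1)$ and changes the first coordinate there by at most $1/R$;
- sends $J\times B(r_{i+1})$ into $I\times B(r_i)$ for $0\le i\le R+1$.

Let $\tau:[0,1]\to[0,1]$ be continuous and non-increasing, with $\tau(r_i)=(i-2)/R$ for $2\le i\le R+2$. If two points $(t,z),(t',z')\in J\times B(r_1)$ are related by a transition map, then
$$\big|\tau(|z|)-\tau(|z'|)\big|\le2/R. \tag{3.7}$$
Indeed, let $i$ be the largest index with $|z|\le r_i$. Then $\tau(|z|)\le(i-1)/R$. Also $|z'|\le r_{i-1}$, so $\tau(|z'|)\ge(i-3)/R$. The reverse inequality follows by symmetry.

*The homeomorphism.* Let $\psi(t)=t$ for $|t|\le1$, let $\psi(t)=0$ for $|t|\ge2$, and interpolate affinely in between. For $0\le u<1$, the map $\varphi_u(t)=t-u\psi(t)$ is a homeomorphism of $I$, and
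$$|\varphi_u(t)-\varphi_{u'}(t')|\le2|t-t'|+|u-u'|.$$
Define $h$ on the tubes by
$$h(\iota_b(t,z))=\iota_b\big(\varphi_{w(b)\tau(|z|)}(t),\,z\big),$$
and let $h$ be the identity elsewhere. The formula gives the identity near the boundary of each tube, so $h$ is a homeomorphism of $S$.

*Almost equivariance.* Let $s\in\Sigma$ and $p\in S$. If $h$ fixes both $p$ and $sp$, then $h(sp)=s\,h(p)$.

Otherwise one of these points lies in a tube of positive weight, with coordinates in $[-2,2]\times B(r_2)$. Applying a transition map, we can write
$$p=\iota_b(t,z),\qquad sp=\iota_{b'}(t',z'),\qquad b'=sb,$$
where $b,b'\in\mathcal T$ and both coordinate pairs lie in $J\times B(r_1)$. Put $u=w(b)\tau(|z|)$ and $u'=w(b')\tau(|z'|)$. By (3.7) we have $|u-u'|\le3/R$. Hence $|\varphi_u(t)-\varphi_{u'}(t')|\le5/R$.

By (3.6), the point $s\,h(p)$ is within $\epsilon$ of $b'(\varphi_u(t))$, and $h(sp)$ is within $\epsilon$ of $b'(\varphi_{u'}(t'))$. By (3.5) and (3.6), these two points of $b'$ are within $3\epsilon$ of each other. Thus
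$$d(h(sp),s\,h(p))<5\epsilon.$$

Finally, $h(\beta(\pm1))=\beta(\pm1/R)$. These two points are within $3\epsilon$ of each other, while $d(\beta(-1),\beta(1))>d(\alpha(-1),\alpha(1))-2\epsilon$. So Definition 3.1 holds with $\delta=\tfrac12d(\alpha(-1),\alpha(1))$. ∎

## 4. Stability implies hyperbolicity

In Theorem 1.1, the implication (1 ⇒ 2) is the theorem of Mann and Manning, and (2 ⇒ 3) is immediate. We assume from now on that $\Gamma$ is not word-hyperbolic, and show that (3) fails. The steps are as follows:

- (§4.1) if $\Gamma$ contains $\mathbb Z^2$, we find a $\Gamma$-simple arc in the Tits boundary;
- (§4.2) if it does not, we use general position instead;
- (§4.3) we conclude in rank one;
- (§4.4) we treat higher rank, where the action is not minimal.

A *flat arc* will mean a non-degenerate arc, parametrized with constant speed, in the boundary of a flat sector of $X$. A flat arc is equicontinuous, because $\angle_o\le d_T$ and $d_T$ is invariant. It is also tame. Indeed, when $\partial_\infty X$ is identified with the unit tangent sphere at the tip of the sector, the arc lies on a great circle.

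### 4.1. Groups containing $\mathbb Z^2$

**4.1. Proposition.** *If $\Gamma$ contains $\mathbb Z^2$, then $\partial_\infty X$ contains a $\Gamma$-simple flat arc.*

*Proof.* Let $B<\Gamma$ be free abelian of the largest possible rank $m\ge2$, and put $E=\Lambda(B)=\mathrm{Fix}(B)$. This is a round sphere of dimension $m-1$. There are two cases.

**Case 1: $\mathrm{Fix}(A)=E$ for every subgroup $A<B$ of rank $m-1$.**

We first show that the commensurator $N$ of $B$ in $\Gamma$ contains $B$ with finite index. Let $F$ be a $B$-invariant $m$-flat. Every flat parallel to $F$ is the exponential of a unique parallel normal vector field along $F$. For $B'<B$ of finite index, $\mathrm{Min}(B')$ is the union of the parallel flats whose vector fields are $B'$-invariant.

Parallel vector fields along $F$ form a finite-dimensional space. Hence the increasing sequence of subspaces fixed by the groups $j!\,B$ stabilizes. It follows that the union of the sets $\mathrm{Min}(B')$, over all finite index $B'<B$, equals $\mathrm{Min}(B_0)$ for one such subgroup $B_0$. This union is $N$-invariant, and $B_0$ acts cocompactly on it by (2.3). Since $N$ acts properly, $[N:B_0]<\infty$. In particular, $N$ acts on $E$ through a finite group of isometries.

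Call $p\in E$ *generic* if it lies in no rational subsphere of codimension at least two. We claim that
$$p\text{ generic and }\gamma p\in E\ \Longrightarrow\ \gamma\in N.$$
Put $B'=\gamma^{-1}B\gamma$. By Lemma 2.1 and (2.3),
$$p\in E\cap\gamma^{-1}E=\Lambda\big(Z(B)\cap Z(B')\big)=\Lambda(B\cap B').$$
So $B\cap B'$ has rank at least $m-1$. If its rank were $m-1$, then $\gamma^{-1}E\subset\mathrm{Fix}(B\cap B')=E$. The $(m-1)$-sphere $\gamma^{-1}E$ would then equal the $(m-2)$-sphere $\Lambda(B\cap B')$. Thus the rank is $m$, which proves the claim.

Almost every great circle in $E$ consists of generic points and contains a point with trivial stabilizer in the finite image of $N$. A short arc of such a circle about such a point is $\Gamma$-simple.

**Case 2: $\mathrm{Fix}(A)\ne E$ for some subgroup $A<B$ of rank $k=m-1$.**

Write $\mathrm{Min}(A)=\mathbb R^k\times C$. By (2.2), the set $\partial_\infty C$ has more than two points. Since $C$ admits a geometric group action, $\partial_\infty C$ is uncountable: either $C$ has one end and connected boundary, or it has uncountably many ends.

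If $A'<A$ has finite index, then $\mathrm{Min}(A')=\mathbb R^k\times C'$ with $C\subset C'$. If $B'$ is free abelian of rank $m$ and contains $A'$, then
$$\mathrm{Fix}(B')=\Lambda(B')=\Lambda(A)*\{c_-,c_+\}$$
for two points $c_\pm\in\partial_\infty C'$. There are only countably many such $B'$. Choose $c\in\partial_\infty C$ different from all the resulting points $c_\pm$. Choose also $e\in\Lambda(A)$ lying in no proper rational subsphere.

The Tits segment $[e,c]$ bounds a flat quadrant. Let $\alpha$ be a compact arc in its interior. By the choice of $c$:

(4.2) *No point of $\alpha$ is fixed by a free abelian group of rank $m$ containing a finite index subgroup of $A$.*

**Claim.** *If $\gamma\in\Gamma$ fixes a point $p\in\alpha$, then $\gamma$ fixes $\alpha$ pointwise, and some positive power of $\gamma$ lies in $A$.*

Let $K=Z(\langle A,\gamma\rangle)$ and $T=\mathrm{Fix}(\langle A,\gamma\rangle)=\Lambda(K)$, so that $p\in T$. Let $D$ be the center of $K$. Since $K$ is finitely generated and $D=Z(\langle A,\gamma,K\rangle)$, Lemma 2.1 shows that $D$ is finitely generated and
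$$\Lambda(D)=T\cap\mathrm{Fix}(K). \tag{4.3}$$
The group $AD$ is abelian and commutes with $K$, so it fixes $p\in\Lambda(K)$. By (4.2) it has rank $k$. Thus $\Lambda(D)$ is a rational subsphere of $\Lambda(A)$, possibly empty.

Suppose this subsphere is proper. It does not contain $e$, so there is $u\in\Lambda(A)$ orthogonal to $\Lambda(D)$ with $d_T(u,e)<\pi/2$. By the join decomposition, $d_T(u,p)<\pi/2$ as well.

The set $T$ is closed and $\pi$-convex in the Tits boundary, being a fixed set of isometries. Therefore $u$ has a unique nearest point $q\in T$, and $d_T(u,q)<\pi/2$. The group $K$ preserves $T$, and it fixes $u$ because it centralizes $A$. So it fixes $q$. By (4.3) we get $q\in\Lambda(D)$, contrary to the choice of $u$.

Hence $\Lambda(D)=\Lambda(A)$, and $A'=A\cap D$ has finite index in $A$. The element $\gamma$ commutes with $A'$. It therefore preserves the join $\Lambda(A)*\partial_\infty C'$ and acts trivially on its first factor. Since it fixes $p$, it fixes $c$, and so it fixes $[e,c]$ pointwise. By (4.2), the abelian group $\langle A',\gamma\rangle$ has rank $k$. The claim is proved.

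Now suppose that $\gamma p=p'$ with $p,p'\in\alpha$. The group $\gamma A\gamma^{-1}$ fixes $p'$, so the claim shows that it is commensurable with $A$. Thus $\gamma$ preserves $\Lambda(A)$. The Tits distance to $\Lambda(A)$ is injective on $\alpha$, so $p=p'$. By the claim again, $\gamma$ fixes $\alpha$ pointwise. Hence $\alpha$ is $\Gamma$-simple. ∎

### 4.2. General position

**4.4. Lemma.** *Let $S$ be a sphere of dimension at least three. Let $\Phi$ be a finite symmetric set of homeomorphisms of $S$, each having finitely many fixed points. Then every path in $S$ is a uniform limit of smooth embedded arcs $\beta$ with $\gamma\beta\cap\beta=\emptyset$ for all $\gamma\in\Phi$.*

*Proof.* We may assume that the path misses all the fixed points. Subdivide it at points $p_0,\dots,p_N$ so that its $i$th piece lies in a small open round ball $B_i$ with $\gamma B_i\cap B_i=\emptyset$ for all $\gamma\in\Phi$. Move the subdivision points slightly so that $\gamma p_i\ne p_j$ for all $\gamma,i,j$.

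We inductively choose a piecewise geodesic path $\beta_i\subset B_i$ from $p_{i-1}$ to $p_i$ that avoids
$$Q_i=\bigcup_{\gamma\in\Phi}\gamma\big(\{p_0,\dots,p_N\}\cup\beta_1\cup\dots\cup\beta_{i-1}\big).$$
By the earlier choices and the symmetry of $\Phi$, the set $Q_i$ contains no $p_j$. It is compact and has dimension at most one, so it does not separate $B_i$ [HW, Theorem IV.4]. Hence $\beta_i$ exists.

The concatenation of the $\beta_i$ is close to the original path and is disjoint from its images under $\Phi$. The same is true of any sufficiently close smooth embedded approximation. ∎

**4.5. Proposition.** *If $\Gamma$ is not word-hyperbolic, its action on $\partial_\infty X$ is pinchable, provided $\dim M\ge3$.*

*Proof.* If $\Gamma$ contains $\mathbb Z^2$, apply Proposition 3.4 to the arc of Proposition 4.1.

Suppose it does not. The space $X$ contains a flat plane, and hence $\partial_\infty X$ contains a flat arc $\alpha$. In dimension three a flat plane forces a subgroup $\mathbb Z^2$, by [Sch] or by geometrization. So $\dim M\ge4$. By (2.3), each non-trivial element of $\Gamma$ fixes exactly two points at infinity. Smooth embedded arcs are tame, so Lemma 4.4 shows that $\alpha$ satisfies the hypothesis of Proposition 3.4. ∎

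### 4.3. Rank one

Suppose that $X$ has rank one. Since it contains a flat plane, its dimension is at least three. By (R2) and §2.1, the boundary action is minimal and proximal. Propositions 3.2 and 4.5 now give the following stronger form of the implication (3 ⇒ 1).

**4.6. Theorem.** *Suppose that $M$ has rank one and $\Gamma$ is not word-hyperbolic. Then a generic action in the closure of the conjugacy class of the boundary action admits no continuous equivariant map to the boundary action.*

### 4.4. Higher rank

Suppose that $X$ has rank at least two. We show that $\rho_0$ has a non-constant invariant continuous function, while arbitrarily close actions have none. A semiconjugacy is surjective, so it pulls back non-constant invariant functions to non-constant invariant functions. This will therefore finish the proof. Moving points inside chambers is the idea of [CINS, Theorem 1.4], which treats symmetric spaces of noncompact type.

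*Coordinates.* Use the decomposition in (R1). A *vertex* is either a boundary point of a rank one factor $X_i$, or a vertex of the Tits building of a higher rank factor $X_i$. By §2.3, the set $V$ of vertices is a finite union of minimal closed $\Gamma$-sets.

Every point in the Euclidean cone over $\partial_\infty X$ has a unique expression
$$v_0+\sum_j r_j\xi_j,\qquad v_0\in\mathbb R^d,\quad r_j>0,\quad \xi_j\in V.$$
Here the $\xi_j$ are distinct, at most one comes from each rank one factor, and those from each higher rank factor span a simplex.

The action $\rho_0$ has a non-constant invariant continuous function on $\partial_\infty X$. If $d=0$, take $\sum r_j$. If $d,l\ge1$, take $|v_0|$. If $l=0$, the action factors through a finite group by (R3), and we take the distance to an orbit.

*The Euclidean factor.* Suppose $d\ge1$. We construct actions $\rho'_\epsilon$ on $S^{d-1}=\partial_\infty\mathbb R^d$ that converge to the standard one as $\epsilon\to0$, and whose invariant continuous functions take finitely many values. For $d=1$ the standard action will do.

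For $d\ge2$, let $\Gamma_0$ be the kernel of the action on $S^{d-1}$. By (R3), it has finite index and admits a non-zero homomorphism $\chi:\Gamma_0\to\mathbb R$. Choose $z\in S^{d-1}$ with stabilizer $\Gamma_0$, and let $O$ be the open Dirichlet cell of $z$, with $-z$ removed if necessary. The translates of $O$ by coset representatives $g_i$ of $\Gamma/\Gamma_0$ are disjoint and have dense union.Multiply the gradient of $\langle\,\cdot\,,z\rangle$ by a smooth non-negative function that is positive exactly on $O$. The resulting flow $f^t$ fixes the complement of $O$ and attracts all of $O$ to $z$. If $\gamma g_i=g_j\kappa$ with $\kappa\in\Gamma_0$, set
$$\rho'_\epsilon(\gamma)(g_ix)=g_jf^{\epsilon\chi(\kappa)}(x)\qquad(x\in O),$$
and let $\rho'_\epsilon(\gamma)=\gamma$ elsewhere. This defines an action. For $\epsilon>0$, an invariant continuous function is constant on each $g_iO$, as required. Extend $\rho'_\epsilon$ radially to a norm-preserving action on $\mathbb R^d$.

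*The perturbation.* Let $\sigma(\gamma,\xi)=b_\xi(\gamma^{-1}o)-b_\xi(o)$ be the Busemann cocycle. Define
$$\rho_\epsilon(\gamma)\Big(v_0+\sum_jr_j\xi_j\Big)=\rho'_\epsilon(\gamma)v_0+\sum_je^{\epsilon\sigma(\gamma,\xi_j)}\,r_j\,\gamma\xi_j.$$
This is an action by homeomorphisms that commutes with dilations. It descends to $\partial_\infty X$, where it converges to $\rho_0$ as $\epsilon\to0$.

For a given point, the vertices $\xi_j$ lie in the boundary of a flat. On this flat their Busemann functions are affine, with independent linear parts. By cocompactness, the vectors $(\sigma(\gamma,\xi_j))_j$ therefore come within a fixed distance of every vector of real numbers.

Let $\epsilon>0$. If $d=0$, send one coordinate to $+\infty$ and keep the others bounded. This shows that every $\rho_\epsilon$-orbit accumulates on $V$, where $\rho_\epsilon=\rho_0$. If $d\ge1$, send all coordinates to $-\infty$. This shows that every orbit in the dense set $\{v_0\ne0\}$ accumulates on $S^{d-1}$.

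In either case, a $\rho_\epsilon$-invariant continuous function takes finitely many values on a dense set. Since $\partial_\infty X$ is connected, it is constant. This completes the proof of Theorem 1.1. ∎

## 5. Mapping class groups

*Proof of Theorem 1.2.* The action on the sphere $\mathcal{PML}(F)$ is minimal, and pseudo-Anosov elements have north–south dynamics; see [FLP] and [Iva]. By Propositions 3.2 and 3.4, it suffices to find a tame, equicontinuous, $\mathrm{Mod}(F)$-simple arc.

Since $3g-3+p\ge2$, a pants decomposition of $F$ contains two distinct curves $a$ and $b$. Put
$$\alpha(t)=[\,a+(5+t)\,b\,],\qquad t\in I.$$

*The arc is simple.* Along $\alpha$, the weight of $b$ exceeds that of $a$. So a mapping class that sends a point of $\alpha$ into $\alpha$ fixes both curves, and hence fixes $\alpha$ pointwise.

*The arc is tame.* Dehn–Thurston coordinates [PH] identify $\mathcal{ML}(F)$ homogeneously with a product of planes, one for each pants curve. Multiples of a pants curve form a ray in its own plane. In these coordinates $\alpha$ is an arc of a great circle.

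*The arc is equicontinuous.* Fix a finite filling family of curves $c_1,\dots,c_N$. As $c$ ranges over all simple closed curves, the continuous functions
$$f_c([\mu])=\frac{i(\mu,c)}{\sum_j i(\mu,c_j)}$$
separate the points of the compact space $\mathcal{PML}(F)$. They therefore determine its uniform structure. For $2\le u\le u'$ and any mapping class $\gamma$,
$$i(\gamma a+u\gamma b,c)\le i(\gamma a+u'\gamma b,c)\le\frac{u'}{u}\,i(\gamma a+u\gamma b,c).$$
Thus the values of $f_c$ at these two laminations differ by a factor of at most $u'/u$, independently of $\gamma$. Since each $f_c$ is bounded, equicontinuity follows. ∎

## 6. Actions on Roller boundaries are meandering-hyperbolic

### 6.1. The meandering hyperbolicity condition

We recall the definitions from [KKL, §3], for a compact invariant subset $\Lambda$ of a metric space. In [KKL] the ambient space is usually geodesic. Roller boundaries are totally disconnected, so the conjecture refers to the same definitions without that assumption.

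An *expansion datum* consists of constants $L\ge\lambda>1$ and $\delta>0$, together with finitely many pairs $(U_i,s_i)$. The $U_i$ are open sets, possibly empty, that cover $\Lambda$ with Lebesgue number $\delta$. The $s_i$ form a symmetric generating set. Each $s_i^{-1}$ is required to be $L$-Lipschitz on the $\delta$-neighborhood of $\Lambda$, to multiply distances in $U_i$ by at least $\lambda$, and to satisfy
$$s_i^{-1}B_\eta(\xi)\supset B_{\lambda\eta}(s_i^{-1}\xi)\quad\text{whenever }\eta\le\delta\text{ and }B_\eta(\xi)\subset U_i. \tag{6.1}$$

An *$\eta$-ray* for $\xi\in\Lambda$ is a sequence $c_k=s_{i_0}\cdots s_{i_k}$ in which $i_0$ is arbitrary and $B_\eta(c_{k-1}^{-1}\xi)\subset U_{i_k}$ for $k\ge1$.

The action is *uniformly meandering-hyperbolic* provided that there are a datum $\mathcal D_0$, a refinement $\mathcal D$ of it, and a number $N$ with the following property. For every $\xi\in\Lambda$ and every $\eta$ at most the constant $\delta$ of $\mathcal D$, any two $\eta$-rays of $\mathcal D_0$ for $\xi$ are joined by a finite chain of $\eta$-rays of $\mathcal D$ for $\xi$. Consecutive members of the chain must have infinite subsequences at Hausdorff distance at most $N$. The only refinements we need are obtained by adding pairs and strictly decreasing $\delta$.

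### 6.2. The metric

Let $\overline Y$ be the Roller compactification, whose points are consistent choices of a side for each hyperplane. The complex $Y$ is locally finite, so $\partial_RY$ is compact. None of its points is isolated in $\overline Y$.

For vertices $v,v'$, let $\varrho(v,v')$ be their distance in the graph whose edges join vertices of a common cube. Thus $\varrho(v,v')\le1$ if and only if no two disjoint hyperplanes separate $v$ from $v'$.

For $\xi\in\overline Y$, let $W(v,\xi)$ be the set of hyperplanes separating $v$ from $\xi$. Write $H<H'$ if the side of $H'$ containing $\xi$ is strictly contained in the side of $H$ containing $\xi$. Two distinct members of $W(v,\xi)$ either cross or are comparable. The minimal members span a cube at $v$, whose opposite vertex we denote by $n_\xi(v)$. The set $W(n_\xi(v),\xi)$ is obtained from $W(v,\xi)$ by deleting its minimal members.

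The orbits of $n_\xi$ are the normal cube paths of Niblo and Reeves [NR]. Part (1) of the next lemma is their fellow-traveling property.

**6.2. Lemma.**

1. *Each map $n_\xi$ is $1$-Lipschitz for $\varrho$.*
2. *The formula*
$$d_v(\xi,\zeta)=2^{-\min\{j\ge1\,:\,n_\xi^j(v)\ne n_\zeta^j(v)\}}$$
*defines a compatible ultrametric on $\overline Y$, and $d_{v'}\le2^{\varrho(v,v')}d_v$.*

*Proof.* (1) Suppose that $\varrho(v,v')\le1$ and that disjoint hyperplanes $H,H'$ separate $w=n_\xi(v)$ from $w'=n_\xi(v')$. Each lies in exactly one of $W(w,\xi)$ and $W(w',\xi)$. Up to symmetry there are two cases.

Suppose first that $H\in W(w,\xi)$ and $H'\in W(w',\xi)$. The points $w,w',\xi$ occupy three of the four intersections of their sides. So the sides not containing $\xi$ are disjoint. These sides contain $v$ and $v'$ respectively. Hence both hyperplanes separate $v$ from $v'$, a contradiction.

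Suppose next that both lie in $W(w,\xi)$, with $H<H'$. Then there is $H_0<H$ in $W(v,\xi)$. Moreover $H\notin W(v',\xi)$, since otherwise $H'$ would be a non-minimal member of $W(v',\xi)$ and would lie in $W(w',\xi)$. So $H_0$ and $H$ both separate $v$ from $v'$, again a contradiction.

(2) Define the *depth* of a hyperplane $H$ from $v$ as the maximal length of a strictly decreasing chain of half-spaces that miss $v$, the last being bounded by $H$. The hyperplanes separating $v$ from $n^j_\xi(v)$ are exactly the members of $W(v,\xi)$ of depth at most $j$. Hence $d_v(\xi,\zeta)=2^{-j}$, where $j$ is the least depth of a hyperplane separating $\xi$ from $\zeta$.

By local finiteness, only finitely many hyperplanes have a given depth. So $d_v$ is a compatible ultrametric. Two vertices of a cube are separated by at most one hyperplane of any chain, so the depths of $H$ from these vertices differ by at most one. This gives the inequality. ∎

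### 6.3. Expansion and interpolation

*Proof of Theorem 1.3.* Fix a vertex $o$ and use the metric $d_o$. By Lemma 6.2, every element of $\Gamma$ is bi-Lipschitz. Choose an integer $R$ such that $\Gamma o$ is $R$-dense for $\varrho$, and put
$$K=3R+1,\qquad j=K+1.$$
The sets $U_w=\{\xi:n_\xi^j(o)=w\}$, for $\varrho(o,w)\le j$, form a finite clopen partition of $\overline Y$. The vertex $w$ determines the first $j$ steps of the normal cube path, so $d_w=2^jd_o$ on $U_w$.

*The data.* Let $\mathcal D_0$ consist of the pairs $(U_w,s)$ with $\varrho(so,w)\le R$. Let $\mathcal D$ consist of those with $\varrho(so,w)\le K$. Both families are finite. Choose a finite symmetric generating set containing all the elements $s$ that occur, and add its members to both families, paired with the empty set.

If $\xi,\zeta\in U_w$ and $\varrho(so,w)\le K$, then
$$d_o(s^{-1}\xi,s^{-1}\zeta)=d_{so}(\xi,\zeta)\ge2^{-K}d_w(\xi,\zeta)=2\,d_o(\xi,\zeta).$$
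For small $\delta$, each $U_w$ contains the $\delta$-ball about each of its points, and each $s^{-1}U_w$ contains the $2\delta$-ball about each of its points. Together with the last inequality, this gives (6.1) with $\lambda=2$. Taking a smaller $\delta$ for $\mathcal D$, we obtain two expansion data, with $\mathcal D$ refining $\mathcal D_0$.

For every admissible $\eta$, the $\eta$-rays for $\xi$ are exactly the sequences that start in the generating set and satisfy
$$\varrho\big(c_{k+1}o,\;n_\xi^j(c_ko)\big)\le r\quad\text{for all }k\ge0. \tag{6.3}$$
Here $r=R$ for $\mathcal D_0$ and $r=K$ for $\mathcal D$.

*The interpolating ray.* Let $(c_k)$ be a ray of $\mathcal D_0$ for $\xi$. We show that every finite initial segment $b_0,\dots,b_k$ of a ray of $\mathcal D$ for $\xi$ can be extended until it meets $(c_k)$.

Put $u=n_\xi^j(b_ko)$. By Lemma 6.2 and (6.3),
$$\varrho(u,c_{k+1}o)\le\varrho(b_ko,c_ko)+R.$$
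If $\varrho(u,c_{k+1}o)\le K$, set $b_{k+1}=c_{k+1}$. Otherwise, move $2R+1$ steps from $u$ toward $c_{k+1}o$, and choose $b_{k+1}$ so that $b_{k+1}o$ lies within $R$ of the vertex reached. This satisfies (6.3) with $r=K$, and
$$\varrho(b_{k+1}o,c_{k+1}o)\le\varrho(b_ko,c_ko)-1.$$
So the first alternative occurs after finitely many steps.

Given two rays $c,c'$ of $\mathcal D_0$ for $\xi$, start at $b_0=c_0$ and apply this procedure alternately to $c$ and $c'$. The result is a ray of $\mathcal D$ that agrees with each of them at infinitely many indices. This is the required chain, for every $\eta$ and with $N=1$. ∎

**6.4. Remark.** The same data, intersected with $\partial_RY$, satisfy the conditions of §6.1 with $\partial_RY$ itself as the ambient space.
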